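# A short proof of the Bournez–Pouly theorem, with an explicit universal ODE in eleven variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bournez and Pouly proved that one fixed polynomial ODE approximates every continuous function on ℝ within every prescribed positive continuous error, from an initial condition computable from the data. We give a short, self-contained proof for an explicit system of dimension 11 and degree 6 with integer coefficients. The proof consists of one elementary lemma, applied twice.

## 1. Introduction

### Previous results

Rubel [7] found an algebraic differential equation whose $C^\infty$ solutions approximate every continuous function on $\mathbb R$ within every positive continuous error. His solutions are glued together from pieces, and he asked whether they could be required to be determined by their initial data.

Boshernitzan [2] obtained universality with analytic solutions on compact intervals. Laczkovich and Ruzsa [6] proved that every continuous function can be approximated uniformly on all of $\mathbb R$ by integral-elementary functions of bounded rank, and hence by analytic solutions of one algebraic differential equation.

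Bournez and Pouly [3, Theorem 1.3] proved the statement considered here: Theorem 1 below holds for *some* polynomial system with rational coefficients. Theirs is the only proof of the full statement that I know. It occupies most of a 37-page paper and uses:

- a calculus of generable functions, with rounding and assignment gadgets;
- a generator of arbitrarily fast growth, based on a Diophantine example of Bank [1];
- generators of dyadic numbers, of bits, and of almost piecewise constant functions;
- six successive approximation lemmas.

They do not write the system down, and they estimate its unoptimized dimension at more than 300.

### The result

Consider the following system in the variables $(y,v,s,a_0,b_0,a_1,b_1,h_1,a_2,b_2,h_2)$, where $j=1,2$ and a dot denotes $d/dt$:

$$
\begin{gathered}
\dot y=vb_1,\qquad \dot v=v^3b_2,\qquad \dot s=v^2,\qquad \dot a_0=-v^2b_0,\qquad \dot b_0=v^2a_0,\\
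\dot a_j=-v^2h_jb_j,\qquad \dot b_j=v^2h_ja_j,\qquad \dot h_j=v^2(20sa_0-18s-10s^2b_0)\,h_j .
\end{gathered}\tag{U}
$$

**Theorem 1.** *For all continuous $f:\mathbb R\to\mathbb R$ and $\varepsilon:\mathbb R\to(0,\infty)$, there is an initial condition at $t=0$ for which (U) has a unique solution on all of $\mathbb R$. This solution is analytic and satisfies*
$$|y(t)-f(t)|<\varepsilon(t)\qquad\text{for all }t\in\mathbb R .$$
*The initial condition can be computed from $f$ and $\varepsilon$.*

As in [3], "computed" is meant in the sense of computable analysis [8]: an algorithm turns any standard names of $f$ and $\varepsilon$ into a name of a suitable initial condition.

What is new is the proof and the explicit system. Sections 2–4 contain the whole proof. They use only calculus, uniqueness for locally Lipschitz ODEs, and the computability of basic operations such as integration. In particular, arbitrarily fast growth needs no separate construction: it comes from the same lemma as the approximation. Section 5 deduces the scalar form of the theorem [3, Theorem 1.4], with order at most 9.

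### The idea

We choose a staircase-shaped function $\lambda$ whose steps grow very fast. For small $\alpha$, a point moving in the plane in the direction $e^{i\alpha\lambda(s)}$ alternates between long, nearly straight runs and short tumbles. A tiny change of $\alpha$ turns the $n$-th run in any direction we like and hardly affects the earlier motion. Aiming each run at a slowly moving target keeps the point close to that target. We use this once to build a clock in which $f$ is slow, and once to follow $f$.

Several ingredients have precedents. Storing infinitely many choices in one real number through lacunary phases is classical and is used in [3]. Slowing $f$ down by a change of time is also used in [3]. Boshernitzan's formula [2] obtains prescribed increments by integrating a fast oscillation. Greedy steering is the principle of delta modulation, and the run-and-tumble picture comes from bacterial chemotaxis [4].

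## 2. Solutions of the system

Put
$$h(s)=\exp\big(s^2(10\cos s-9)\big),\qquad \lambda(s)=\int_0^s h .$$
For real parameters $\alpha,\beta,c$ and $\rho>0$, define
$$
w(s)=\rho\exp\Big(\frac1{100}\int_0^s\sin\beta\lambda\Big),\qquad
T(s)=\int_0^s w^2,\qquad
Y(s)=c+\int_0^s w\,(\cos\alpha\lambda+\sin\alpha\lambda).\tag{1}
$$
These functions are analytic. Moreover $\lambda$ and $T$ are odd, $w$ is even, and $|w'|\le w/100$.

Suppose that $T(s)\to\infty$ as $s\to\infty$. Then $T$ is an analytic diffeomorphism of $\mathbb R$. Set $s=T^{-1}(t)$ and
$$
\begin{gathered}
y=Y(s),\qquad v=1/w(s),\qquad h_1=\alpha h(s),\qquad h_2=\beta h(s),\\
a_0+ib_0=e^{is},\qquad a_1+ib_1=(1+i)e^{i\alpha\lambda(s)},\qquad a_2+ib_2=-\tfrac1{100}e^{i\beta\lambda(s)} .
\end{gathered}\tag{2}
$$
We have $\dot s=v^2$ and $h'/h=20s\cos s-18s-10s^2\sin s$. By the chain rule, (2) is an analytic solution of (U) on all of $\mathbb R$. Its initial condition is
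$$\big(c,\ 1/\rho,\ 0,\ 1,\ 0,\ 1,\ 1,\ \alpha,\ -\tfrac1{100},\ 0,\ \beta\big).\tag{3}$$
It is the only solution with this initial condition, since polynomial vector fields are locally Lipschitz.

It therefore suffices to compute $\alpha,\beta,c,\rho$ such that
$$T(s)\to\infty\ \text{ as } s\to\infty,\qquad\text{and}\qquad |Y(s)-f(T(s))|<\varepsilon(T(s))\ \text{ for all }s\in\mathbb R .\tag{4}$$

## 3. The pursuit lemma

Piecewise $C^1$ functions are understood to be continuous, with finitely many break points in each bounded interval. Bounds on derivatives are required only away from the break points.

**Lemma 2.** *Let $w:[0,\infty)\to(0,\infty)$ and $g:[0,\infty)\to\mathbb C$ be any piecewise $C^1$ functions with*
$$|w'|\le w/100,\qquad |g'|\le w/10,\qquad g(0)=0 .$$
*Then there is $\alpha\in[-1,1]$, computable from $w$ and $g$, such that*
$$E_\alpha(s):=g(s)-\int_0^s w\,e^{i\alpha\lambda}\qquad\text{satisfies}\qquad |E_\alpha(s)|\le 20\,w(s)\quad\text{for all }s\ge0 .$$

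*Proof.* For $n\ge1$ put
$$s_n=2\pi n-\tfrac12,\qquad \lambda_n=\lambda(s_n),\qquad w_n=w(s_n).$$
The interval $[s_n,s_{n+1}]$ consists of a *tumble* $[s_n,s_n+1]$ followed by a *run* $R_n=[s_n+1,s_{n+1}]$ of length $2\pi-1$.

**The staircase.** Since $\cos\frac12<0.9$, we have $h\le1$ at all points at distance at least $\frac12$ from $2\pi\mathbb Z$. Hence
$$|\lambda(s)-\lambda_{n+1}|\le 6\qquad(s\in R_n).\tag{5}$$
Let $m=2\pi n$, so that $m>6$. We have $h(s)\le e^{s^2}$ everywhere and $h\le1$ on $[m-5,s_n]$. Thus $\max(1,\lambda_n)\le m\,e^{(m-5)^2}$. On $[m,m+1/m]$ we have $10\cos s-9\ge1-5/m^2>0$, so $\lambda_{n+1}\ge e^{m^2-5}/m$. The ratio of these two bounds is $e^{10m-30}/m^2\ge e^{3m}\ge10^{8n}$. Therefore
$$\lambda_{n+1}\ge10^{8n}\max(1,\lambda_n).\tag{6}$$

**Changing $s$ or $\alpha$.** We have $|(\log w)'|\le1/100$, and $|E_\alpha'|\le1.1\,w$ for every real $\alpha$. So for $s\ge 0$ with $|s-s_n|\le2\pi$,
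$$0.9\,w_n\le w(s)\le1.1\,w_n\qquad\text{and}\qquad|E_\alpha(s)-E_\alpha(s_n)|\le8w_n .\tag{7}$$
Also $\int_0^{s_n}w\le w_n\int_0^{s_n}e^{u}\,du\le10^{3n}w_n$. By (6), if $|\alpha-\tilde\alpha|\le9/\lambda_{n+1}$ then
$$|E_\alpha(s_n)-E_{\tilde\alpha}(s_n)|\le|\alpha-\tilde\alpha|\,\lambda_n\int_0^{s_n}w\le0.1\,w_n .\tag{8}$$

**Steering.** We construct rationals $\alpha_1=0,\alpha_2,\alpha_3,\dots$ such that
$$|E_{\alpha_n}(s_n)|<9w_n,\qquad|\alpha_{n+1}-\alpha_n|<8/\lambda_{n+1}.\tag{9}$$
For $n=1$, the first inequality follows from (7) with $s=0$.

Given $\alpha_n$, write $E_{\alpha_n}(s_n)=re^{i\theta}$ with $0\le r<9w_n$. Aim the next run at the target: choose a real $\gamma$ with
$$|\gamma-\alpha_n|<8/\lambda_{n+1}\qquad\text{and}\qquad e^{i\gamma\lambda_{n+1}}=e^{i\theta}.$$
By (6), $|\gamma|\le\sum_{k\ge1}8\cdot10^{-8k}<10^{-7}$. So (5) gives $|e^{i\theta}-e^{i\gamma\lambda}|<10^{-6}$ on $R_n$. By (7), the number $W=\int_{R_n}w$ lies in $[4w_n,6w_n]$. Now
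$$
\begin{aligned}
E_\gamma(s_{n+1})={}&(r-W)e^{i\theta}+\big[E_\gamma(s_n)-E_{\alpha_n}(s_n)\big]+\big[g(s_{n+1})-g(s_n)\big]\\
&-\int_{s_n}^{s_n+1}w\,e^{i\gamma\lambda}+\int_{R_n}w\,\big(e^{i\theta}-e^{i\gamma\lambda}\big).
\end{aligned}
$$
Bounding the five terms in order, using (7), (8) and $|g'|\le w/10$, gives
$$|E_\gamma(s_{n+1})|\le(6+0.1+0.7+1.1+0.1)\,w_n=8w_n<9w_{n+1}.$$
By continuity, any rational close enough to $\gamma$ can serve as $\alpha_{n+1}$.

**The limit.** By (6) and (9), the $\alpha_n$ converge to some $\alpha\in[-1,1]$ with
$$|\alpha-\alpha_n|\le9/\lambda_{n+1}\le 9\cdot10^{-8n}.\tag{10}$$
Every $s\ge0$ lies within $2\pi$ of some $s_n$. Then (7), (8) and (9) give
$$|E_\alpha(s)|\le(8+0.1+9)\,w_n\le20\,w(s).$$

Finally, the two conditions imposed on $\alpha_{n+1}$ are strict inequalities between reals computable from $w$ and $g$. Testing all rationals in parallel therefore finds a suitable $\alpha_{n+1}$. By (10), this computes $\alpha$. ∎

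## 4. Proof of Theorem 1

**Step 0: the data.** Choose a piecewise linear function $F$ with rational vertices such that $|F-f|<\varepsilon/2$.

Next choose a continuous nonincreasing function $\phi:[0,\infty)\to(0,\frac1{100}]$, rational at the integers and linear between them, such that
$$\phi(|t|)\le\varepsilon(t)/80\qquad\text{and}\qquad\phi(|t|)\,|F'(t)|\le1/10\qquad(t\in\mathbb R).\tag{11}$$
For this, take each $\phi(k)$ small enough in terms of $\min\varepsilon$ and $\max|F'|$ on $[-k-1,k+1]$. Note that automatically $|\phi'|\le1/100$.

**Step 1: the clock.** Let $\tau:[0,\infty)\to[0,\infty)$ be the inverse of the increasing bijection $t\mapsto\int_0^t\phi^{-2}$. Then $\tau'=\phi(\tau)^2$ and $\tau(s)\to\infty$. Put
$$q(s)=100\log\frac{\phi(\tau(s))}{\phi(0)} .$$
However fast $\phi$ decreases, we have $|q'|=100\,|\phi'(\tau)|\,\phi(\tau)\le1/10$.

Apply Lemma 2 with the constant weight $1$ and the target $g=iq$. Taking imaginary parts, we obtain $\beta$ with
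$$\Big|q(s)-\int_0^s\sin\beta\lambda\Big|\le20\qquad(s\ge0).$$
Define $w$ and $T$ by (1), with this $\beta$ and with $\rho=\phi(0)/2$. For $s\ge0$, the ratio $w/\phi(\tau)$ lies between $\frac12e^{-1/5}$ and $\frac12e^{1/5}$. Hence
$$\tfrac13\,\phi(\tau)\le w\le\phi(\tau).$$
Squaring and integrating gives $\tau/9\le T\le\tau$. The lower bound shows that $T(s)\to\infty$. Since $\phi$ is nonincreasing, the upper bound gives $w\le\phi(\tau)\le\phi(T)$. By parity,
$$w(s)\le\phi(|T(s)|)\qquad(s\in\mathbb R).\tag{12}$$

**Step 2: the approximation.** Put $c=F(0)$ and $G(s)=F(T(s))-c$. By (11) and (12),
$$|G'|=|F'(T)|\,w^2\le w/10\qquad\text{on }\mathbb R .$$
To treat both half-lines at once, combine the odd and even parts of $G$ into one complex target:
$$g(s)=\frac{G(s)-G(-s)}2+i\,\frac{G(s)+G(-s)}2\qquad(s\ge0).$$
Then $g(0)=0$. Since $w$ is even,
$$|g'(s)|^2=\tfrac12\big(G'(s)^2+G'(-s)^2\big)\le\big(w(s)/10\big)^2.$$
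Lemma 2 gives $\alpha$ with $|E_\alpha|\le20w$. Define $Y$ by (1). As $w\cos\alpha\lambda$ is even and $w\sin\alpha\lambda$ is odd,
$$F(T(\pm s))-Y(\pm s)=\pm\operatorname{Re}E_\alpha(s)+\operatorname{Im}E_\alpha(s)\qquad(s\ge0).$$
So on all of $\mathbb R$ we have $|F(T)-Y|\le40w\le\varepsilon(T)/2$, by (11) and (12). Together with $|F-f|<\varepsilon/2$, this proves (4).

**Computability.** From names of $f$ and $\varepsilon$ one computes, on each $[-k,k]$, a modulus of continuity of $f$ and a positive rational lower bound for $\varepsilon$. These yield $F$ and $\phi$, and hence $c$ and $\rho$. Everything else is obtained by arithmetic, elementary functions, composition, integration, inversion of an increasing bijection, and two calls to Lemma 2. These operations are computable (see [5, 8] for the standard ones). Hence the initial condition (3) is computable from $f$ and $\varepsilon$. ∎

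**Remark.** Here, as in the construction of [3], the output depends on the names of $f$ and $\varepsilon$ and not only on the functions. This is unavoidable for any universal system, of any dimension $d$. A name-independent computable choice $A(f)\in\mathbb R^d$ for $\varepsilon\equiv1$ would be continuous in $f$. Restrict it to the functions of supremum norm $2$ in a $(d+1)$-dimensional space of bounded continuous functions. The Borsuk–Ulam theorem gives such an $f$ with $A(f)=A(-f)$. But no function is within $1$ of both $f$ and $-f$.

## 5. The scalar form

This section is not needed for Theorem 1. Elimination turns (U) into one scalar equation. To keep uniqueness, we must also avoid the singular initial data of that equation.

**Corollary 3.** *There are $d\le9$ and a nonzero polynomial $Q$ with integer coefficients with the following property. From any $f$ and $\varepsilon$ as in Theorem 1, one can compute reals $\eta_0,\dots,\eta_{d-1}$ such that the problem*
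$$Q(z,z',\dots,z^{(d)})=0,\qquad z^{(k)}(0)=\eta_k\quad(0\le k<d)$$
*has exactly one analytic solution on $\mathbb R$, and this solution satisfies $|z-f|<\varepsilon$.*

*Proof.* **The equation.** Formulas (1) and (2) express the ten coordinates other than $y$ as analytic functions of $(\rho,\beta,s,\alpha)\in(0,\infty)\times\mathbb R^3$. Analytic functions on this connected set form an integral domain. The three sums $a_j^2+b_j^2$ ($j=0,1,2$) are rational constants, so the ten functions generate a field of transcendence degree at most 7 over $\mathbb Q$.

By (U), each derivative $d^ky/dt^k$ with $k\ge1$ is an integer polynomial in these ten functions. Call it $u_k(\rho,\beta,s,\alpha)$. There is thus a least $N\le8$ for which $u_1,\dots,u_N$ satisfy a nonzero polynomial relation $P$ with integer coefficients. Choose $P$ of least degree in its last variable. This degree is positive by the minimality of $N$. By the minimality of the degree,
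$$\Sigma:=(\partial_NP)(u_1,\dots,u_N)\not\equiv0 .$$
Let $d=N+1$, and let $Q=0$ be the equation obtained by differentiating $P(z',\dots,z^{(N)})=0$ once. Every $y$ from (2) satisfies it.

The equation is linear in $z^{(d)}$, with coefficient $(\partial_NP)(z',\dots,z^{(N)})$. Suppose that $\Sigma(\rho,\beta,\sigma,\alpha)\ne0$, and let $t_0=T(\sigma)$. Near the data of $y$ at $t_0$, the equation can then be solved for $z^{(d)}$. So any analytic solution on $\mathbb R$ with the same derivatives of order less than $d$ at $t_0$ equals $y$ near $t_0$, and hence everywhere.

**Lemma 2 has infinitely many solutions.** In the steering step we may require $\lambda_{n+1}(\alpha_{n+1}-\alpha_n)$ to lie in $(1,8)$ or in $(-8,-1)$, as we please, because both intervals are longer than $2\pi$. The later steps total less than $1/\lambda_{n+1}$, so this choice fixes the sign of $\alpha-\alpha_n$. With a fixed search procedure, different sign sequences therefore give different limits. The eventually constant sign sequences give a computable list of infinitely many admissible values in $[-1,1]$.

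**Avoiding $\Sigma=0$.** In Step 0, choose $\phi$ so that (11) holds for all the translates $F(\cdot-t_0)$ and $\varepsilon(\cdot-t_0)$ with $0\le t_0\le1$. Then make four choices in order:

1. Multiply $\phi$ by a rational in $[\frac12,1]$. This fixes $\rho$.
2. Choose $\beta$ in Step 1.
3. Choose a rational $\sigma\in[0,1]$ and put $t_0=T(\sigma)$. Since $w\le1$, we have $t_0\in[0,1]$.
4. Choose $\alpha$ in Step 2, applied to the translates by $t_0$.

At each stage there are infinitely many options in a compact subset of the range of the variable being fixed. An analytic function that is not identically zero can vanish identically in the remaining variables for only finitely many of these options. So the choices can be made with $\Sigma(\rho,\beta,\sigma,\alpha)\neq0$. A parallel search through the options finds such a choice.

Then $z(t)=y(t+t_0)$ is the required solution. Its initial data $\eta_0=Y(\sigma)$ and $\eta_k=u_k(\rho,\beta,\sigma,\alpha)$ for $1\le k\le N$ are computable from $f$ and $\varepsilon$. ∎

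## References

1. S. B. Bank, Some results on analytic and meromorphic solutions of algebraic differential equations, *Advances in Math.* 15 (1975), 41–62.
2. M. Boshernitzan, Universal formulae and universal differential equations, *Ann. of Math.* 124 (1986), 273–291.
3. O. Bournez and A. Pouly, A universal ordinary differential equation, *Logical Methods in Computer Science* 16(1) (2020), 28:1–28:37. Preliminary version in ICALP 2017; arXiv:1702.08328.
4. H. C. Berg and D. A. Brown, Chemotaxis in *Escherichia coli* analysed by three-dimensional tracking, *Nature* 239 (1972), 500–504.
5. K.-I. Ko, *Complexity Theory of Real Functions*, Birkhäuser, 1991.
6. M. Laczkovich and I. Z. Ruzsa, Elementary and integral-elementary functions, *Illinois J. Math.* 44 (2000), 161–182.
7. L. A. Rubel, A universal differential equation, *Bull. Amer. Math. Soc. (N.S.)* 4 (1981), 345–349.
8. K. Weihrauch, *Computable Analysis: An Introduction*, Springer, 2000.
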